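\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}


\begin{document}
\title[$2$-type surfaces in even-dimensional spheres]{Surfaces of $2$-type in even-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C40, 53C42, 58E20}
\keywords{Finite type submanifolds, mass-symmetric $2$-type surfaces, biharmonic surfaces, Hopf fibration.}

\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize In 1991, B.-Y. Chen asked whether a $2$-type surface, and in particular a mass-symmetric one, can lie fully in an even-dimensional sphere. The answer is known to be negative for mass-symmetric surfaces that lie in $S^4$, have constant curvature, are stationary, or have genus zero. We show that in general the answer is positive. Complete mass-symmetric $2$-type surfaces lie fully in $S^n$ for every even $n\ge 8$, and for $n=8,10,12$ they can be taken to be embedded tori. We also prove that $8$ is the least even dimension in which such a torus exists. For $n\geq 10$ our surfaces are proper biharmonic, with mean curvature $1/2$.}
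\end{quote}

\section{Introduction and the main results}

Throughout, surfaces are connected and smooth, and $S^n$ is the unit sphere centered at the origin of $\R^{n+1}$. The Laplacian $\Delta={\rm div}\,{\rm grad}$ acts on vector-valued functions componentwise. We say that $f$ has eigenvalue $\lambda$ if $\Delta f=-\lambda f$.\\

An isometric immersion $x:(M^2,g)\longrightarrow S^n\subset\R^{n+1}$ is of {\bf $2$-type} if
\begin{equation}\label{type}
x=x_0+x_1+x_2,\qquad \Delta x_1=-\lambda_1x_1,\qquad \Delta x_2=-\lambda_2x_2,
\end{equation}
where $x_0$ is a constant vector, $x_1$ and $x_2$ are non-constant, and $\lambda_1\ne\lambda_2$. It is {\bf mass-symmetric} if $x_0=0$. For closed $M$ this means that the center of mass of the surface is the center of the sphere. The surface {\bf lies fully} in $S^n$ if no affine hyperplane of $\R^{n+1}$ contains it.\\

Minimal surfaces of spheres, for which one eigenvalue suffices, lie fully in spheres of both odd and even dimension. The classical mass-symmetric $2$-type surfaces, in contrast, all lie fully in odd-dimensional spheres. This led Chen to include the following question in his list of problems on finite type submanifolds. It is Problem 6 in the numbering of \cite{Ch2}.\\

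{\bf Chen's Problem \cite{Ch1}:} Is there a $2$-type surface that lies fully in an even-dimensional sphere? In particular, is there a mass-symmetric one?\\

The earlier results on this problem are negative. Barros and Chen \cite{BC} proved that no mass-symmetric $2$-type surface lies fully in $S^4$. For spheres of arbitrary even dimension, the following is known (see \cite[Section 5]{Ch2}).\\

{\bf Theorem.} A mass-symmetric $2$-type surface cannot lie fully in an even-dimensional sphere if it is stationary \cite{BC}, is a topological $2$-sphere \cite{Ko}, has constant Gauss curvature \cite{Mi}, or is a flat Chen surface \cite{Ga}.\\

The survey \cite{Ch2} records the problem as unsolved, and we know of no later progress. The problem also bears on biharmonic maps. A proper (that is, non-minimal) biharmonic surface of $S^n$ with constant mean curvature $0<|H|<1$ is mass-symmetric and of $2$-type. Loubeau and Oniciuc \cite{LO} used this fact, together with \cite{Mi}, to study such surfaces when the Gauss curvature is constant.\\

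We answer both of Chen's questions affirmatively, and we find the least dimension in which a torus gives a mass-symmetric example.\\

{\bf Theorem 3.3.} {\em For every even $n\ge 8$ there is a complete mass-symmetric $2$-type surface lying fully in $S^n$. For $n=8,10,12$ it can be chosen to be an embedded torus.}\\

{\bf Corollary 3.4.} {\em For every even $n\ge 10$ there is a complete proper biharmonic surface lying fully in $S^n$, with $|H|=1/2$ and non-constant Gauss curvature. For $n=10,12$ it can be chosen to be an embedded torus.}\\

{\bf Theorem 3.7.} {\em If a mass-symmetric $2$-type torus lies fully in $S^n$ and $n$ is even, then $n\ge 8$.}\\

We do not decide whether a non-compact surface, or a closed surface of higher genus, can give an example in $S^6$. For $n\geq 14$ our examples are complete immersed cylinders. Chen's separate question about non-mass-symmetric surfaces in $S^4$ is not treated here.\\

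The torus in $S^8$ can be written in closed form.\\

{\bf Example.} {\em Let $\sn,\cn,\dn$ be the Jacobi elliptic functions of modulus $\sqrt{3/8}$, evaluated at $\sqrt8\,t$. Then
\[
x(t,\theta)=\Big(\tfrac{\sqrt3}{2}\sn e^{i\theta},\ \tfrac{\sqrt3}{2}\cn e^{2i\theta},\
\tfrac{\sqrt6}{5}\cn\dn e^{5i\theta},\ \tfrac{\sqrt6}{4}\sn\dn e^{4i\theta},\ \tfrac{4-9\sn^2}{40}\Big)
\]
parametrizes an embedded torus lying fully in $S^8\subset\C^4\times\R$.} The induced metric is $\frac92(2-\sn^2)(dt^2+d\theta^2)$. The first two entries have eigenvalue $4/3$ and the last three have eigenvalue $4$.

\section{Surfaces of $2$-type and the Hopf fibration}

This section contains the tool used in our construction. We first give a criterion for assembling a $2$-type surface from two maps into spheres. We then show that the Hopf fibration produces suitable pairs of maps on surfaces whose curvature need not be constant.\\

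A map $u:(M^2,g)\longrightarrow S^p$ is an {\bf eigenmap} with eigenvalue $\alpha>0$ if $\Delta u=-\alpha u$. Applying $\Delta$ to $|u|^2=1$ gives
\begin{equation}\label{trace}
|du|^2=\alpha .
\end{equation}
In particular, an eigenmap is a harmonic map. It need not be conformal. The following criterion is elementary; compare \cite{Mi} and \cite{LO}.

\begin{theorem}\label{sum}
Let $u$ and $v$ be eigenmaps of $(M^2,g)$ with eigenvalues $\alpha<\beta$. Suppose that $0<r<1$ and that the map
\[
x=(\sqrt r\,u,\ \sqrt{1-r}\,v)
\]
is conformal. Then $x$ is a mass-symmetric $2$-type immersion into a unit sphere, with induced metric $\frac12(r\alpha+(1-r)\beta)\,g$. If $r=1/2$, then $x$ is proper biharmonic and $|H|=(\beta-\alpha)/(\beta+\alpha)$.
\end{theorem}

\begin{proof}
Clearly $|x|=1$, and (\ref{trace}) gives the induced metric. This metric is a constant multiple of $g$. Hence $x_1=(\sqrt r\,u,0)$ and $x_2=(0,\sqrt{1-r}\,v)$ satisfy (\ref{type}) with $x_0=0$.

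Now let $\Delta$ be the Laplacian of the induced metric and let $H$ be the mean curvature vector in the sphere, so that $\Delta x=2H-2x$. The biharmonic equation for a surface in a unit sphere is ${\rm Trace}\,\nabla^2H+2H=0$, where $\nabla$ is the pull-back connection (see \cite{CMO}). In Euclidean components it reads
\begin{equation}\label{bih}
\Delta H+2H=2|H|^2x .
\end{equation}
Suppose that $r=1/2$ and put $h=(\beta-\alpha)/(\beta+\alpha)$. The eigenvalues of $x_1$ and $x_2$ are $2(1-h)$ and $2(1+h)$. It follows that $H=h(x_1-x_2)$, $|H|=h$ and $\Delta H+2H=2h^2x$. Thus (\ref{bih}) holds.
\end{proof}

An immersion $y:M^2\longrightarrow S^5\subset\C^3$ is {\bf Legendrian} if it is horizontal for the Hopf fibration $S^5\longrightarrow\C P^2$. We realize this fibration as $y\mapsto yy^*$, with values in the Hermitian matrices normed by $|A|^2={\rm Trace}\,A^2$. The first assertion below is a known property of minimal totally real submanifolds (see Ros \cite{Ro}).

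\begin{corollary}\label{Hopf}
Let $y:(M^2,g)\longrightarrow S^5$ be a minimal Legendrian isometric immersion, and put $P=yy^*-\frac13 I$. Then $\Delta P=-6P$. Moreover,
\[
\Big(\tfrac{1}{\sqrt2}\,y,\ \tfrac{\sqrt3}{2}\,P\Big):(M^2,2g)\longrightarrow S^{13}
\]
is a mass-symmetric $2$-type immersion, and it is proper biharmonic with $|H|=1/2$.
\end{corollary}

\begin{proof}
Let $\{e_1,e_2\}$ be a local orthonormal frame and put $f_j=dy(e_j)$. The Legendrian condition and its exterior derivative show that $\{y,f_1,f_2\}$ is a unitary basis of $\C^3$. Hence $f_1f_1^*+f_2f_2^*=I-yy^*$. Minimality gives $\Delta y=-2y$, so
\[
\Delta(yy^*)=-4yy^*+2(I-yy^*)=-6P .
\]
Also $|P|^2=2/3$, and $P$ induces the metric $2g$. Theorem \ref{sum} now applies with $u=y$, $v=\sqrt{3/2}\,P$ and $r=1/2$.
\end{proof}

\begin{example}
For every odd number $\gamma$ there is a closed proper biharmonic surface of genus $\gamma$ in $S^{13}$ with $|H|=1/2$.
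\end{example}

Indeed, Haskins and Kapouleas \cite{HK} proved that closed minimal Legendrian surfaces of every odd genus exist in $S^5$, and Corollary \ref{Hopf} applies to them.\\

To reach even-dimensional spheres we use a surface with a circle symmetry. For this surface the diagonal entries of $P$ span only a line. From now on $\sn,\cn,\dn$ have modulus $\sqrt{3/8}$ and argument $\sqrt8\,t$, and
\[
Y_1=\sqrt3\sn,\qquad Y_2=\sqrt3\cn,\qquad Y_3=\sqrt8\dn,\qquad \mu=6-3\sn^2 .
\]
Then $3\le\mu\le6$. The standard identities for the Jacobi functions give
\begin{equation}\label{Y}
Y_1^2=6-\mu,\qquad Y_2^2=\mu-3,\qquad Y_3^2=\mu+2,\qquad Y_j''=(j^2-2\mu)Y_j,
\end{equation}
and $\mu'=-2Y_1Y_2Y_3$. Consequently
\begin{equation}\label{mu}
\mu'^2=4(-\mu^3+7\mu^2-36),\qquad \mu''=-6\mu^2+28\mu .
\end{equation}
We equip the $(t,\theta)$-plane with the complete metric
\[
g_0=\mu\,(dt^2+d\theta^2).
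\]
By (\ref{mu}), its Gauss curvature is $1-72/\mu^3$, which is not constant.

\begin{example}\label{torus}
The map
\[
y=\Big(\tfrac12\,Y_1e^{i\theta},\ \tfrac1{\sqrt5}\,Y_2e^{2i\theta},\ \tfrac1{\sqrt{20}}\,Y_3e^{-3i\theta}\Big)
\]
is a minimal Legendrian isometric immersion of $(\R^2,g_0)$ into $S^5$. The functions
\begin{equation}\label{six}
Y_2Y_3e^{5i\theta},\qquad Y_1Y_3e^{4i\theta},\qquad Y_1Y_2e^{i\theta},\qquad 3\mu-14
\end{equation}
have eigenvalue $6$ for $g_0$.
\end{example}

The surface $y$ belongs to known families of minimal tori; see \cite{CU}, \cite{Ha} and \cite{Pe}. To check the assertions, note that (\ref{Y}) gives
\[
|y|^2=1,\quad \Delta y=-2y,\quad |y_\theta|^2=\mu,\quad y_t\cdot y_\theta=0,\quad y_t\cdot iy=y_\theta\cdot iy=0,
\]
where the dot is the real inner product. Then $|y_t|^2=\mu$ by (\ref{trace}). Thus $y$ is isometric, minimal and Legendrian. The functions (\ref{six}) are constant multiples of entries of $P$, the last one because $\frac14Y_1^2-\frac13=\frac1{12}(14-3\mu)$. Their eigenvalue is therefore $6$ by Corollary \ref{Hopf}.

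\section{Proofs of the main results}

We first construct two families of eigenmaps of $(\R^2,g_0)$. Neither map in a pair is required to be conformal. We only arrange that their failures of conformality cancel, and this freedom lets us control the dimension. Afterwards we prove the lower bound for tori. In the first two lemmas, the span of a map means the real linear span of its image.

\begin{lemma}\label{Lv}
For $1\le\tau<16$, the map
\[
v_\tau=\Big(\sqrt{\tfrac{25-\tau}{600}}\,Y_2Y_3e^{5i\theta},\ \sqrt{\tfrac{16-\tau}{240}}\,Y_1Y_3e^{4i\theta},\
\sqrt{\tfrac{\tau-1}{40}}\,Y_1Y_2e^{i\theta},\ \tfrac{\sqrt\tau}{20}(3\mu-14)\Big)
\]
is an eigenmap of $(\R^2,g_0)$ with eigenvalue $6$. It satisfies
\begin{equation}\label{vth}
\partial_tv_\tau\cdot\partial_\theta v_\tau=0,\qquad |\partial_\theta v_\tau|^2=3\mu+7-\tau .
\end{equation}
Its span has dimension $5$ if $\tau=1$, and dimension $7$ if $\tau>1$.
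\end{lemma}

\begin{proof}
Example \ref{torus} gives $\Delta v_\tau=-6v_\tau$. The first identity in (\ref{vth}) holds because each entry is a real function of $t$ times an exponential in $\theta$.

By (\ref{Y}), both $|v_\tau|^2$ and $|\partial_\theta v_\tau|^2$ are polynomials in $\mu$ of degree at most two. At $\mu=6,\,3,\,-2$, the first polynomial takes the values
\[
\frac{25-\tau}{25}+\frac{\tau}{25},\qquad \frac{16-\tau}{16}+\frac{\tau}{16},\qquad (1-\tau)+\tau ,
\]
so it is identically $1$. At the same points the second takes the values $25-\tau$, $16-\tau$ and $1-\tau$, so it equals $3\mu+7-\tau$.

Finally, the frequencies $5,4,1,0$ are distinct. The non-zero real components of $v_\tau$ are therefore linearly independent.
\end{proof}

\begin{lemma}\label{Lu}
Let $\mathcal K\subset[2,3]$ be a finite set of rational numbers containing $2$. Let $w_k>0$, $k\in\mathcal K$, satisfy $\sum w_k=1$, and put $\kappa=\sum w_kk^2$. Then there is an eigenmap $u$ of $(\R^2,g_0)$ with eigenvalue $2$, periodic in $\theta$, such that
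\begin{equation}\label{uth}
u_t\cdot u_\theta=0,\qquad |u_\theta|^2=\mu+\kappa-6 .
\end{equation}
Its span has dimension $2+2p+4q$, where $p$ and $q$ are the numbers of integers and of non-integers in $\mathcal K$.
\end{lemma}

\begin{proof}
For $k=2,3$ put $\Psi_k=Y_ke^{ik\theta}$. For $2<k<3$ we use Hermite's solution of the Lam\'e equation (see \cite[Chapter XXIII]{WW}). Put
\[
d=7-k^2,\qquad m=\mu-d>0,\qquad J=\sqrt{(k^2-1)(k^2-4)(9-k^2)}>0,
\]
so that $J^2=d^3-7d^2+36$, and define
\[
\psi_k=\sqrt m\,\exp\Big(iJ\int_0^t\frac{dt}{m}\Big).
\]
By (\ref{mu}),
\[
\frac{\psi_k''}{\psi_k}=\frac{2mm''-m'^2-4J^2}{4m^2}=7-d-2\mu=k^2-2\mu .
\]
The real and imaginary parts of $\psi_k$ have Wronskian $J$, so they are linearly independent. Put $\Psi_k=(\psi_k\cos k\theta,\ \psi_k\sin k\theta)\in\C^2$.

For every $k\in\mathcal K$ we now have $\Delta\Psi_k=-2\Psi_k$ and
\[
|\Psi_k|^2=\mu+k^2-7,\qquad |\partial_\theta\Psi_k|^2=k^2|\Psi_k|^2,\qquad \partial_t\Psi_k\cdot\partial_\theta\Psi_k=0 .
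\]
Let $a_k=w_k/(k^2-1)$ and $a=\sum a_k$, and define
\[
u=\big(\sqrt a\,Y_1e^{i\theta},\ (\sqrt{a_k}\,\Psi_k)_{k\in\mathcal K}\big).
\]
Then $\Delta u=-2u$ and $u_t\cdot u_\theta=0$. Since $Y_1^2=6-\mu$, we obtain
\begin{align*}
|u|^2&=\sum a_k(k^2-1)=1,\\
|u_\theta|^2&=\sum a_k\big[(k^2-1)\mu+(k^2-1)(k^2-6)\big]=\mu+\kappa-6 .
\end{align*}
The frequencies are distinct positive rational numbers. Hence $u$ is periodic in $\theta$, and its $2+2p+4q$ real components are linearly independent.
\end{proof}

We can now answer Chen's questions.

\begin{theorem}\label{exist}
For every even $n\ge 8$ there is a complete mass-symmetric $2$-type surface lying fully in $S^n$. For $n=8,10,12$ it can be chosen to be an embedded torus.
\end{theorem}

\begin{proof}
Take $v_\tau$ and $u$ from Lemmas \ref{Lv} and \ref{Lu}, discard the components that vanish identically, and put $x=(\sqrt r\,u,\sqrt{1-r}\,v_\tau)$. By (\ref{trace}), (\ref{vth}) and (\ref{uth}), we have $x_t\cdot x_\theta=0$ and
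\[
|x_\theta|^2-|x_t|^2=2\big[r(\kappa-6)+(1-r)(7-\tau)\big].
\]
Theorem \ref{sum} therefore shows that $x$ is a mass-symmetric $2$-type immersion whenever
\begin{equation}\label{balance}
r(\kappa-6)+(1-r)(7-\tau)=0 .
\end{equation}
The induced metric is $(3-2r)g_0$, which is complete. The constant function $1$, the components of $u$ and the components of $v_\tau$ belong to three different eigenspaces of $g_0$. Together they are linearly independent. Thus $x$ lies fully in $S^n$, where $n+1$ is the sum of the dimensions given in the two lemmas.\\

Case I: $n=8$. Take $\mathcal K=\{2\}$, $\tau=1$ and $r=3/4$. Then $\kappa=4$, equation (\ref{balance}) holds, and $n+1=4+5$. This is the surface displayed in the Introduction.\\

Case II: $n\ge10$. Choose $p\in\{1,2\}$ and $q\ge0$ with $n=8+2p+4q$. Choose a corresponding set $\mathcal K$ and any admissible weights. Take $r=1/2$ and $\tau=\kappa+1$. Then (\ref{balance}) holds. Since $4\le\kappa\le9$, we have $5\le\tau\le10$, and the total dimension is $(2+2p+4q)+7=n+1$.\\

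For $n=8,10,12$ we have $\mathcal K\subset\{2,3\}$. In these cases $x$ descends to the torus on which $\theta$ is taken modulo $2\pi$ and $t$ is taken modulo the period of $(\sn,\cn)$. It remains to prove injectivity on this torus. Up to non-zero constant factors, the entries of $x$ include
\[
\sn e^{i\theta},\qquad \sn\dn e^{4i\theta},\qquad \cn e^{2i\theta},\qquad \cn\dn e^{5i\theta},\qquad 4-9\sn^2 .
\]
Suppose that $x(t,\theta)=x(\tilde t,\theta+\phi)$. By the last entry, $\dn$ has the same positive value at $t$ and $\tilde t$, while $\sn$ and $\cn$ change at most by signs $\epsilon_1$ and $\epsilon_2$. If $\sn\ne0$ at $t$, then $\epsilon_1e^{i\phi}=\epsilon_1e^{4i\phi}=1$. If $\cn\ne0$ at $t$, then $\epsilon_2e^{2i\phi}=\epsilon_2e^{5i\phi}=1$. In either case $e^{3i\phi}=e^{4i\phi}=1$, so $e^{i\phi}=1$. It follows that $(\sn,\cn)$ has the same value at $t$ and $\tilde t$, and the two points of the torus coincide.
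\end{proof}

\begin{corollary}
For every even $n\ge 10$ there is a complete proper biharmonic surface lying fully in $S^n$, with $|H|=1/2$ and non-constant Gauss curvature. For $n=10,12$ it can be chosen to be an embedded torus.
\end{corollary}

\begin{proof}
The surfaces of Case II have $r=1/2$, $\alpha=2$ and $\beta=6$, and their induced metric is $2g_0$. The claim follows from the last assertion of Theorem \ref{sum}.
\end{proof}

We turn to the lower bound. The dot product is extended complex bilinearly, and we write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.

The next lemma is an analogue for tori of Kotani's decomposition theorem for $2$-spheres \cite{Ko}. The induction in its proof follows Calabi's argument \cite{Ca}. On a torus, holomorphic differentials need not vanish, and we use the difference of the two eigenvalues to remove them.

\begin{lemma}\label{orth}
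Let $x=x_1+x_2$ be a mass-symmetric $2$-type immersion of a torus into $S^n$. Then $|x_1|$ and $|x_2|$ are constant, and the linear spans $W_1,W_2$ of the images of $x_1,x_2$ are orthogonal.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_1,\lambda_2$ are positive because the surface is closed. We have
\[
|x|^2=1,\qquad x\cdot\Delta x=-2,\qquad x\cdot dx=0,\qquad \Delta x\cdot dx=0 .
\]
The divergence of the last identity is $\langle d\Delta x,dx\rangle=-|\Delta x|^2$. Applying $\Delta$ to the second identity then gives $x\cdot\Delta^2x=|\Delta x|^2$, that is,
\[
(\lambda_1-\lambda_2)^2\,x_1\cdot x_2=0 .
\]
The first two identities now show that $|x_1|$ and $|x_2|$ are constant. The last two give $x_1\cdot dx=x_2\cdot dx=0$, and hence $x_1\cdot dx_2=x_2\cdot dx_1=0$.

Write the torus conformally as $\C/\Lambda$, with metric $4\varrho\,|dz|^2$. Then
\begin{equation}\label{eig}
\partial\bar\partial x_j=-\lambda_j\varrho\,x_j,\qquad j=1,2 .
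\end{equation}
The maps $x_j/|x_j|$ are harmonic, so they are real analytic in $z$.

Let $(S_\ell)$ be the statement that $Dx_1\cdot D'x_2=0$ for all monomials $D,D'$ in $\partial,\bar\partial$ of total order at most $\ell$. We have just proved $(S_1)$. Assume $(S_\ell)$ for some $\ell\ge1$. Differentiating it shows that, in total order $\ell+1$,
\[
Dx_1\cdot D'x_2=\pm\, DD'x_1\cdot x_2 .
\]
If $DD'$ contains both $\partial$ and $\bar\partial$, the right-hand side vanishes by (\ref{eig}) and $(S_\ell)$. Put
\[
T_j=\partial^jx_1\cdot x_2,\qquad U_j=\partial^jx_1\cdot\bar\partial x_2 .
\]
We have $T_j=0$ for $j\le\ell$, and $U_\ell=0$ by the preceding remark. Since $x_1$ and $x_2$ are real, $(S_{\ell+1})$ will follow once we show that $T_{\ell+1}=0$.

Equation (\ref{eig}) gives
\[
U_{j+1}=\partial U_j+\lambda_2\varrho\,T_j,\qquad
\bar\partial T_j=-\lambda_1\,\partial^{j-1}(\varrho x_1)\cdot x_2+U_j .
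\]
Thus $U_{\ell+1}=0$ and $U_{\ell+2}=\lambda_2\varrho\,T_{\ell+1}$, and consequently
\[
\bar\partial T_{\ell+1}=0,\qquad \bar\partial T_{\ell+2}=(\lambda_2-\lambda_1)\,\varrho\,T_{\ell+1}.
\]
By the first equation, $T_{\ell+1}$ is constant. Integrating the second over $\C/\Lambda$ shows that this constant is zero.

Hence $(S_\ell)$ holds for every $\ell$. By analyticity, $x_1(p)\cdot x_2(p')=0$ for all points $p,p'$.
\end{proof}

The next lemma uses the following result of Bobenko \cite{Bo} (see also Pinkall and Sterling \cite{PS}). Every smooth real doubly periodic solution of $\omega_{z\bar z}+\sinh\omega=0$ has the form
\begin{equation}\label{theta}
e^{\omega}=G(z,\bar z)^2,\qquad G=G_1/G_2,
\end{equation}
where $G_1(z,w)$ and $G_2(z,w)$ are entire functions of finite order on $\C^2$. For a non-constant solution, they are Riemann theta functions composed with affine maps.

\begin{lemma}\label{S2S3}
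Let $u:\C/\Lambda\longrightarrow S^2$ and $v:\C/\Lambda\longrightarrow S^3$ satisfy
\[
u_{z\bar z}=-Eu,\qquad v_{z\bar z}=-\rho Ev,\qquad u_z\cdot u_z=1,\qquad v_z\cdot v_z=-b,
\]
where $E$ is a real function, $\rho$ and $b$ are positive constants, and $\rho\ne1$. Then $E$ is constant.
\end{lemma}

\begin{proof}
We begin with some identities for any map $f$ into a unit sphere such that $f_{z\bar z}=-Ff$ and $f_z\cdot f_z=\Theta$ is a real constant. Such a map is harmonic, hence real analytic. We have $f_z\cdot f_{\bar z}=F\ge|\Theta|$ and
\[
f_{zz}\cdot f=-\Theta,\qquad f_{zz}\cdot f_z=0,\qquad f_{zz}\cdot f_{\bar z}=F_z .
\]
Using $f_{zz\bar z}=-F_zf-Ff_z$, we obtain
\begin{equation}\label{cons}
(f_{zz}\cdot f_{zz})_{\bar z}=2\Theta F_z,\qquad f_{zz}\cdot f_{\bar z\bar z}=F^2+F_{z\bar z}.
\end{equation}
The first of these is a conservation law of Pohlmeyer \cite{Po}. Where $F>|\Theta|$, we can write
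\[
f_{zz}=-\Theta f+\frac{F_z}{F^2-\Theta^2}\,(Ff_z-\Theta f_{\bar z})+Q,
\]
with $Q$ orthogonal to $f$, $f_z$ and $f_{\bar z}$. Therefore
\begin{equation}\label{Q}
\begin{cases}
Q\cdot Q=f_{zz}\cdot f_{zz}-\Theta^2+\dfrac{\Theta F_z^2}{F^2-\Theta^2},\\[3mm]
Q\cdot\bar Q=F^2+F_{z\bar z}-\Theta^2-\dfrac{F|F_z|^2}{F^2-\Theta^2}.
\end{cases}
\end{equation}

Suppose that $E$ is not constant. Since $E\ge1$ and $\rho E\ge b$, the open set $\Omega$ on which both inequalities are strict is non-empty.

Define a real analytic function $\omega$ on $\C/\Lambda$ by $\sinh\omega=i\,u\cdot(u_z\times u_{\bar z})$. The square of the right-hand side is $E^2-1$, so $E=\cosh\omega$. For $f=u$ we have $Q=0$, and (\ref{Q}) becomes
\begin{equation}\label{forU}
u_{zz}\cdot u_{zz}=1-\omega_z^2,\qquad E_{z\bar z}=1-E^2+E|\omega_z|^2 .
\end{equation}
The second equation says that $\omega_{z\bar z}+\sinh\omega=0$ on $\Omega$. By analyticity this holds everywhere.

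By (\ref{cons}), the function $v_{zz}\cdot v_{zz}+b\rho\,u_{zz}\cdot u_{zz}$ is holomorphic on $\C/\Lambda$, so it is constant. Substituting this fact and (\ref{forU}) into (\ref{Q}) for $f=v$, we find on $\Omega$ that
\[
Q\cdot Q=h+R\,\omega_z^2,\qquad Q\cdot\bar Q=S+U|\omega_z|^2 .
\]
Here $h$ is a complex constant and
\[
R=b\rho-\frac{b\rho^2(E^2-1)}{\rho^2E^2-b^2},\qquad U=\frac{\rho(\rho^2-b^2)E}{\rho^2E^2-b^2},
\]
\[
S=\rho(\rho-1)E^2+\rho-b^2 .
\]
Because $v$ takes values in $S^3$, the vector $Q$ is a complex multiple of a real unit vector. Hence $|Q\cdot Q|=Q\cdot\bar Q$, which gives
\begin{equation}\label{key}
(h+R\,\omega_z^2)(\bar h+R\,\omega_{\bar z}^2)=(S+U\omega_z\omega_{\bar z})^2\qquad\text{on }\Omega .
\end{equation}

Now write $e^\omega=G(z,\bar z)^2$ as in (\ref{theta}). In (\ref{key}), replace $E$, $\omega_z$ and $\omega_{\bar z}$ by
\[
\tfrac12(G^2+G^{-2}),\qquad 2G_z/G,\qquad 2G_w/G,
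\]
respectively. The result is an equation between meromorphic functions on $\C^2$. It holds on an open part of the real plane $w=\bar z$, and therefore it holds identically.

Suppose that $G$ has a zero or a pole of order $k\ge1$ along an irreducible curve. Along this curve, $E$ has a pole of order $2k$, the functions $R$ and $U$ have no pole, and $G_z/G$ and $G_w/G$ have at most simple poles. The left-hand side of (\ref{key}) thus has a pole of order at most $4$. Since $\rho(\rho-1)\ne0$, the function $S$ has a pole of order $4k$, so the right-hand side has a pole of order $8k$. This is impossible.

Hence $G$ is entire and has no zeros. Fix $z_0$ with $G_2(z_0,\bar z_0)\ne0$. For each $\zeta\in\C$, the function $s\mapsto G(z_0+s\zeta,\bar z_0+s\bar\zeta)$ is entire, has finite order and has no zeros. By Hadamard's theorem it is the exponential of a polynomial. So $\omega(z_0+s\zeta)$ is a bounded polynomial in the real variable $s$, and hence it is constant. Thus $\omega$ and $E$ are constant, a contradiction.
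\end{proof}

\begin{theorem}
If a mass-symmetric $2$-type torus lies fully in $S^n$ and $n$ is even, then $n\ge 8$.
\end{theorem}

\begin{proof}
By Lemma \ref{orth}, $\R^{n+1}$ is the orthogonal sum $W_1\oplus W_2$. Each $x_j$ is non-constant and has constant length, so $\dim W_j\ge2$.

We first note that the torus is not flat. This follows from \cite{Mi}, and it can also be seen directly. On a flat torus we can write
\[
x_j=\sum_{|\xi|^2=\lambda_j}c_\xi\,e^{i\langle\xi,\cdot\rangle},\qquad c_{-\xi}=\bar c_\xi ,
\]
where the sum is finite. A non-zero vector is the sum of at most one unordered pair of points on the circle $|\xi|^2=\lambda_j$. As $|x_j|$ is constant, it follows that $c_\xi\cdot c_{\xi'}=0$ unless $\xi'=-\xi$. The non-zero $c_\xi$ are then orthogonal for the Hermitian product, and they occur in conjugate pairs. So both $\dim W_j$ are even, whereas their sum $n+1$ is odd.

Suppose now that $n\le6$. We use the notation of (\ref{eig}) and consider two cases.\\

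Case I: $\dim W_j=2$ for some $j$. Locally $x_j=|x_j|e^{i\varphi}$. Equation (\ref{eig}) gives $\varphi_{z\bar z}=0$ and $\lambda_j\varrho=|\varphi_z|^2$. Hence $\log\varrho$ is harmonic and the torus is flat, a contradiction.\\

Case II: $\dim W_j\ge3$ for both $j$. Then $n=6$, and after relabelling we have $\dim W_1=3$ and $\dim W_2=4$. Put
\[
u=\frac{x_1}{|x_1|},\qquad v=\frac{x_2}{|x_2|},\qquad E=\lambda_1\varrho,\qquad \rho=\frac{\lambda_2}{\lambda_1}\ne1 .
\]
By (\ref{eig}), the functions $u_z\cdot u_z$ and $v_z\cdot v_z$ are holomorphic, and hence constant. Since $x$ is conformal and $W_1\perp W_2$,
\[
|x_1|^2\,u_z\cdot u_z+|x_2|^2\,v_z\cdot v_z=0 .
\]
If $u_z\cdot u_z=0$, then $u$ is conformal with $|u_z|^2=E>0$. It is then a covering of $S^2$ by a torus, which is impossible. After multiplying $z$ by a constant, we may therefore assume that $u_z\cdot u_z=1$ and $v_z\cdot v_z=-b$, where $b=|x_1|^2/|x_2|^2>0$. By Lemma \ref{S2S3}, $E$ is constant. The torus is again flat, and this contradiction proves the theorem.
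\end{proof}

\end{document}
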